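\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tT}{\tilde T}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sd}{sd}

\title{Posterior Marginals in High-Dimensional GLMs via Stein's Identity:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior of a generalized linear model (GLM) with Gaussian covariates when the number of features is proportional to the number of samples and the prior may be misspecified. S\'aenz and Sur proved that its finite-dimensional marginals converge to Gaussian tilts of the prior, provided a system of scalar equations has a unique solution. We give a short, self-contained proof of their theorem. It rests on two classical facts: a Wasserstein stability bound for strongly log-concave measures, and Stein's second-order identity. It uses no replicas, no truncation, and no preliminary concentration of the order parameters. The argument gives convergence in total variation conditionally on the data. It also removes two of the original assumptions, the moment hypothesis on the fitted values and the sign condition on the log-likelihood.
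\end{abstract}

\section{Introduction}\label{sec:intro}

Much of Bayesian asymptotics in growing dimension concerns posteriors that contract, either because the dimension $p$ grows slowly with the sample size $n$ \cite{ghosal} or because the signal is sparse \cite{castillo}. When $p$ is proportional to $n$, each coordinate retains an uncertainty of order one, and the task is to describe it. Frequentist theory in this regime is well developed \cite{elkaroui,surcandes}. On the Bayesian side, global quantities such as the mean squared error are known for a correctly specified prior \cite{barbier19} and for a mismatched linear model \cite{bcps}.

S\'aenz and Sur \cite[Theorem 2]{SS} identified the finite-dimensional posterior marginals of a GLM with a possibly misspecified, strongly log-concave prior. In the limit, each coordinate follows the prior tilted by a Gaussian factor with a random center. Their proof is long. It first obtains concentration of the order parameters from exponential norm bounds, a variance bound for the log-partition function and a perturbation argument. It then expands the likelihood, truncates the cavity fields, and writes ratios of posterior averages as geometric series in replicas. Separate arguments decorrelate pairs of observations and bound the moments of a coordinate. This paper proves the same theorem without these steps. Our contributions are the following.

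\begin{enumerate}
\item One application of Stein's identity shows that the log-likelihood of a few coordinates, with the others integrated out, is asymptotically quadratic (Proposition \ref{prop:var}). The tilt parameters appear directly as the divergence in that identity. The same identity handles a left-out observation (Proposition \ref{prop:obs}).
\item One comparison lemma (Lemma \ref{lem:compare}) gives the norm bounds, the moment bounds and the insensitivity of the order parameters to leaving out data.
\item We allow the order parameters to have a random limit and show that this limit solves the fixed point equations almost surely (Proposition \ref{prop:order}). Concentration is then a consequence of uniqueness, and needs no proof of its own.
\item The resulting statement (Theorem \ref{thm:main}) is stronger than the original one and holds under fewer assumptions.
\end{enumerate}

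Several ingredients come from earlier work. The limit law, the two leave-one-out posteriors and the use of subsequences together with uniqueness are taken from \cite{SS}. They go back to the cavity analysis of log-concave models in \cite{shcherbina}, \cite[Chapter 3]{talagrand} and \cite{bcps}. Replacing an average over sites by a single site inside an expectation is Talagrand's ``symmetry between sites'' \cite{talagrand}. Linearizing $g^\top F(g)$ by the second-order Stein identity is an idea of Bellec and Zhang \cite{BZ21,BZ23}, who applied it to convex $M$-estimators (see also \cite{bellec}). We apply it to posterior averages. Proposition \ref{prop:obs} is a form of the Gaussianity of random projections \cite{DF,wee}, and Chatterjee \cite{chatterjee} studied cavity fields by Stein's method. Lemma \ref{lem:limit}(a) is the usual convexity argument of asymptotic statistics \cite{pollard}.

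Among recent related papers, Mordecki, Rahman and S\'aenz \cite{MRS} streamline the tilting argument of \cite{SS} and obtain convergence in total variation for the high-temperature Sherrington--Kirkpatrick model. Their method takes overlap concentration as an input. Fan, Ko, Loureiro, Lu and Shen \cite{fan} reach the fixed point equations of the linear model through Langevin dynamics.

Section \ref{sec:setup} fixes the model and the assumptions, and Section \ref{sec:results} states the results. Section \ref{sec:outline} presents the two tools and the three leave-one-out estimates, and Section \ref{sec:discussion} discusses the scope of the argument. Complete proofs are in Appendices \ref{app:main}--\ref{app:lemmas}. No result of \cite{SS} is used.

\section{Formal Setup and Leave-One-Out Posteriors}\label{sec:setup}

Let $p/n\to\kappa\in(0,\infty)$. The design $X\in\R^{n\times p}$ has independent rows $X_i\sim\cN(0,I/n)$. The responses are $y_i=f(X_i^\top\beta_\star,e_i)$, where the $e_i$ are i.i.d.\ uniform on $[0,1]$ and independent of $X$. The statistician fits a canonical GLM with sufficient statistic $T$, cumulant function $A$ and prior $\mu^{\otimes p}$. Write
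\[
\tT_i=T\circ f(\cdot,e_i),\qquad a_\star=X\beta_\star,\qquad a=X\beta,\qquad S_i=\tT_i(a_{\star,i})-A'(a_i).
\]
The posterior is
\begin{equation}\label{eq:posterior}
\nu(d\beta)\propto e^{\cL(\beta)}\mu^{\otimes p}(d\beta),\qquad
\cL(\beta)=\sum_{i=1}^n\big\{\tT_i(a_{\star,i})\,a_i-A(a_i)\big\}.
\end{equation}
The symbols $\av{\cdot}$, $\Var$ and $\Cov$ refer to the posterior, and $\E$ averages over the data $(X,e)$. For $J\subset[p]$, $\nu_J$ is the posterior law of $\beta_J=(\beta_j)_{j\in J}$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm.

\subsection{Order parameters and leave-one-out posteriors}

To each variable $j$ and each observation $i$ we attach the triples
\begin{equation}\label{eq:sites}
\begin{aligned}
Q_j&=\Big(\av{\beta_j^2},\ \ \av{\beta_j}^2,\ \ \beta_{\star,j}\av{\beta_j}\Big),\\
R_i&=\Big(\av{A''(a_i)}-\Var A'(a_i),\ \ \tT_i'(a_{\star,i})\big[1-\Cov(a_i,A'(a_i))\big],\ \ \av{S_i}^2\Big).
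\end{aligned}
\end{equation}
The \emph{order parameters} are $\Theta_n=(\bar Q,\bar R)\in\R^6$, where $\bar Q=p^{-1}\sum_jQ_j$ and $\bar R=n^{-1}\sum_iR_i$.

We leave out data by setting entries of $X$ to zero. The matrix $X^\circ$ is obtained from $X$ by zeroing either
\begin{itemize}
\item the columns in a set $J$ of fixed size $r$ (\emph{leaving out variables}), or
\item the first row (\emph{leaving out an observation}).
\end{itemize}
Replacing $X$ by $X^\circ$ everywhere above, including in $a_\star$, defines the posterior expectation $\av{\cdot}_\circ$ and the order parameters
\[
\Theta_n^\circ=(v_B^\circ,\ c_B^\circ,\ c_{BB_\star}^\circ,\ r_1^\circ,\ \tau^\circ,\ r_3^\circ).
\]
These are independent of the zeroed entries of $X$.

\subsection{Assumptions on prior, likelihood and signal}

A probability measure on $\R^N$ is \emph{$\lambda$-strongly log-concave} if it has a density $e^{-V}$, where $V$ takes values in $(-\infty,\infty]$ and $V(x)-\lambda|x|^2/2$ is convex. Such a measure has finite exponential moments of all orders.

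\begin{hypothesis}\label{hyp:model}
There are constants $\lambda,d>0$ for which the following hold.
\begin{enumerate}[(i)]
\item The prior $\mu$ is $\lambda$-strongly log-concave.
\item Almost surely, $\tT_1$ is $C^2$ with $|\tT_1'|,|\tT_1''|\le d$. All moments of $\tT_1(0)$ are finite.
\item The function $A$ is nonnegative and $C^3$, with $0\le A''\le d$ and $|A'''|\le d$.
\item The signal is deterministic, $\sup_{n,j}|\beta_{\star,j}|<\infty$, and $p^{-1}\sum_j\delta_{\beta_{\star,j}}$ converges weakly to a law $\pi$. We set $\gamma^2=\int b^2\pi(db)=\lim|\beta_\star|^2/p$.
\end{enumerate}
\end{hypothesis}

This is implied by Hypothesis 1 of \cite{SS}, whose part (vi) gives the moments in (ii). We omit their sign condition $x\tT_i(y)-A(x)\le0$, their bound on $\tT_i'''$ and their smoothness assumption on $\mu$. We also omit their Hypothesis 2, on the moments of $a_i$.

\subsection{Auxiliary measures and fixed point equations}\label{sec:fpe}

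Let $q=(v_B,c_B,c_{BB_\star})$ satisfy $v_B\ge c_B\ge0$ and $c_{BB_\star}^2\le\gamma^2c_B$. Take
\begin{equation}\label{eq:gauss}
(\theta_\star,z)\sim\cN\left(0,\ \kappa\begin{pmatrix}\gamma^2&c_{BB_\star}\\ c_{BB_\star}&c_B\end{pmatrix}\right),
\qquad D=\kappa(v_B-c_B),
\end{equation}
and let $\tT$ be a copy of $\tT_1$ independent of $(\theta_\star,z)$. The random measure
\[
p_s(d\theta)\propto e^{\tT(\theta_\star)\theta-A(\theta)}\,\cN(z,D)(d\theta)
\]
describes one observation. With the subscript $s$ marking moments under $p_s$, define
\begin{equation}\label{eq:Psi}
\Psi(q)=\E\Big(\av{A''(\theta)}_s-\Var_sA'(\theta),\ \ \tT'(\theta_\star)\big[1-\Cov_s(\theta,A'(\theta))\big],\ \ \av{\tT(\theta_\star)-A'(\theta)}_s^2\Big).
\end{equation}

Next let $\varrho=(r_1,\tau,r_3)$ with $r_1,r_3\ge0$, and take independent $B_\star\sim\pi$ and $Z\sim\cN(0,1)$. The random measure
\begin{equation}\label{eq:ph}
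p_h(db)\propto\exp\Big\{(\tau B_\star+\sqrt{r_3}\,Z)\,b-\frac{r_1}{2}b^2\Big\}\mu(db)
\end{equation}
describes one variable. Define $\Phi(\varrho)=\E\big(\av{b^2}_h,\ \av{b}_h^2,\ B_\star\av{b}_h\big)$. The fixed point equations are
\begin{equation}\label{eq:fpe}
\varrho=\Psi(q),\qquad q=\Phi(\varrho).
\end{equation}
This is the system of \cite[Section 2.3]{SS} after the substitution $\tau=r_2+t_\gamma$, where $t_\gamma=\E\tT'(\theta_\star)$ does not depend on $q$. The parameters of the tilt in that paper are
\begin{equation}\label{eq:alpha}
\alpha=\tau/r_1,\qquad\sigma=\sqrt{r_3}/r_1,\qquad v=1/r_1,
\end{equation}
so solutions are understood there to have $r_1>0$. We keep the standing uniqueness assumption made in that section.

\begin{hypothesis}\label{hyp:unique}
The system \eqref{eq:fpe} has exactly one solution with $r_1>0$.
\end{hypothesis}

\section{Main Results and Applications}\label{sec:results}

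\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:model} and \ref{hyp:unique}, and let $\alpha,\sigma,v$ be given by \eqref{eq:alpha} at the solution of \eqref{eq:fpe}. Fix $r\ge1$ and let $J\subset[p]$ have $r$ elements; $J$ may depend on $n$. For each $n$ there are independent standard Gaussian variables $(Z_j)_{j\in J}$, which are functions of $(X,e)$, such that the measures
\[
p_{h,j}(db)\propto\exp\Big\{-\frac{(b-\alpha\beta_{\star,j}-\sigma Z_j)^2}{2v}\Big\}\mu(db)
\]
satisfy, for every $k\ge0$,
\begin{equation}\label{eq:tv}
\int_{\R^r}(1+|b|)^k\,\Big|\nu_J-\bigotimes_{j\in J}p_{h,j}\Big|(db)\longrightarrow0\quad\text{in probability.}
\end{equation}
In particular, suppose that $J$ and $\beta_{\star,J}$ do not depend on $n$. Then the coordinates $\beta_J$ of a posterior sample converge in distribution to a vector whose conditional law given i.i.d.\ standard Gaussians $(Z_j)_{j\in J}$ is $\bigotimes_{j\in J}p_{h,j}$. If $\beta_{\star,J}$ merely converges, the same holds with its limit in the formula for $p_{h,j}$.
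\end{theorem}

The second part is Theorem 2 of \cite{SS}. Taking $k=1$ in \eqref{eq:tv} gives the behavior of the posterior mean, which is their Corollary 1.

\begin{corollary}
Under the same assumptions, $\av{\beta_j}-\int b\,p_{h,j}(db)\to0$ in probability for each $j\in J$.
\end{corollary}

The theorem relies on the following description of the order parameters.

\begin{proposition}\label{prop:order}
Under Hypothesis \ref{hyp:model}, the sequence $\Theta_n$ is tight. Every subsequential limit in distribution solves \eqref{eq:fpe} almost surely, with $r_1>0$ unless $A''\equiv0$. If Hypothesis \ref{hyp:unique} also holds, then $\Theta_n$ converges in probability to the solution in that hypothesis.
\end{proposition}

\subsection{Applications}

In both examples, Hypothesis \ref{hyp:unique} remains an assumption, as it does in \cite{SS}.

\paragraph{Example 1: Linear regression.} Here $\tT_i(x)=x+\varepsilon_i$ with standard Gaussian $\varepsilon_i$, and $A(x)=x^2/2$. Parts (ii) and (iii) of Hypothesis \ref{hyp:model} hold, although the sign condition fails at $x=\tT_i(y)\ne0$. The measure $p_s$ is Gaussian with variance $D/(1+D)$, so the equation $\varrho=\Psi(q)$ reads
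\[
r_1=\tau=\frac1{1+D},\qquad r_3=\frac{1+\kappa(\gamma^2+c_B-2c_{BB_\star})}{(1+D)^2}.
\]
This agrees with \cite[Proposition 2]{SS}.

\paragraph{Example 2: Smoothed logistic regression.} Take $A(x)=\log(1+e^x)$ and, for a fixed $\eta>0$, take $\tT_i(x)=\frac12+\frac12\tanh((x-\operatorname{logit}e_i)/\eta)$. Parts (ii) and (iii) hold again. Since we never differentiate the prior, part (i) admits Beta priors with both parameters larger than one.

\section{Proof Outline}\label{sec:outline}

From now on Hypothesis \ref{hyp:model} is in force. We write $U_n=\cO(\epsilon_n)$ if $U_n/\epsilon_n$ is bounded in $L^k$ for every $k<\infty$. Such bounds multiply, by H\"older's inequality. They, and the constants $C$, are uniform in $n$, in the choice of $J$ and in interpolation parameters. They may depend on the model, on $r$, and on the fixed arguments $b$ and $t$ in Propositions \ref{prop:var} and \ref{prop:obs}. The Gaussian tail bound $\mathbb P(\|X\|>1+\sqrt{p/n}+u)\le2e^{-nu^2/2}$ \cite[Corollary 5.35]{vershynin} gives $\|X^\circ\|\le\|X\|=\cO(1)$.

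We use two classical tools. Here $W_2$ denotes the quadratic Wasserstein distance.

\begin{lemma}[Stability]\label{lem:stab}
Let $\nu$ be $\lambda$-strongly log-concave on $\R^N$. If $\hat\nu\propto e^{\psi}\nu$ is a probability measure and $\psi$ is $C^1$, then
\[
W_2(\nu,\hat\nu)\le\lambda^{-1}\|\nabla\psi\|_{L^2(\hat\nu)}.
\]
Moreover, the covariance matrix of $\nu$ is at most $\lambda^{-1}I$.
\end{lemma}

\begin{lemma}[Stein]\label{lem:stein}
Let $g\sim\cN(0,I_N/n)$, and let $F:\R^N\to\R^N$ be $L$-Lipschitz with $F(0)=0$. Then
\[
\E\Big(g^\top F(g)-\frac1n\dv F(g)\Big)^2\le\frac{2L^2N}{n^2}.
\]
\end{lemma}

The first tool shows that leaving out data moves the posterior by only $\cO(1)$ in $W_2$, whereas a sample has norm of order $\sqrt n$. This yields the next statement.

\begin{proposition}\label{prop:loo}
For both choices of $X^\circ$ we have $\Theta_n-\Theta_n^\circ=\cO(n^{-1/2})$. Moreover, $Q_j=\cO(1)$ and $R_i=\cO(1)$, uniformly in $j$ and $i$.
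\end{proposition}

Now leave out the variables in $J$. We have $\nu_J\propto e^{\phi_n}\mu^{\otimes r}$, where
\[
\phi_n(b)=\log\frac{\int e^{\cL(b,\beta_{J^c})}\mu^{\otimes(p-r)}(d\beta_{J^c})}{\int e^{\cL(0,\beta_{J^c})}\mu^{\otimes(p-r)}(d\beta_{J^c})},\qquad b\in\R^r.
\]
Marginals of log-concave functions are log-concave \cite{prekopa}, so $\phi_n$ is concave. Its gradient is the product of the left-out columns with a conditional mean of the score $S$. That mean is a Lipschitz function of those columns, so the second tool applies.

\begin{proposition}[Leaving out variables]\label{prop:var}
There is a vector $Z_J\sim\cN(0,I_r)$, a function of $(X,e)$ that is independent of $(X^\circ,e)$, such that for every $b\in\R^r$,
\[
\E\Big|\phi_n(b)-\big(\tau^\circ\beta_{\star,J}+\sqrt{r_3^\circ}\,Z_J\big)^\top b+\frac{r_1^\circ}2|b|^2\Big|\le\frac C{\sqrt n}.
\]
\end{proposition}

Next leave out the first observation, and let $\rho_n$ be the law of $X_1^\top\beta$ under $\av{\cdot}_\circ$. By \eqref{eq:posterior}, the law of $a_1$ under the full posterior is proportional to
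\begin{equation}\label{eq:rowlaw}
e^{\tT_1(a_{\star,1})\theta-A(\theta)}\rho_n(d\theta).
\end{equation}
The same two tools show that $\rho_n$ is asymptotically Gaussian.

\begin{proposition}[Leaving out an observation]\label{prop:obs}
Let $\Lambda_n(t)=\log\int e^{t\theta}\rho_n(d\theta)$, and put $z_n=X_1^\top\av\beta_\circ$ and $D_n=\frac pn(v_B^\circ-c_B^\circ)$. For every $t\in\R$,
\[
\E\Big|\Lambda_n(t)-z_nt-\frac{D_n}2t^2\Big|\le\frac C{\sqrt n}.
\]
\end{proposition}

It remains to identify the order parameters. By Proposition \ref{prop:loo}, they are asymptotically independent of the fresh Gaussian variables in Propositions \ref{prop:var} and \ref{prop:obs}. We may therefore compute the limit of $\E[\chi(\Theta_n)R_1]$ for a test function $\chi$. By symmetry this equals the limit of $\E[\chi(\Theta_n)\bar R]$, and letting $\chi$ vary gives $\varrho=\Psi(q)$ almost surely. A uniformly chosen variable gives $q=\Phi(\varrho)$ in the same way.

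\section{Discussion}\label{sec:discussion}

Uniqueness enters only in the last step of the proof of Proposition \ref{prop:order}. Without it, that proposition still shows that \eqref{eq:fpe} has a solution and that every limit of the order parameters is supported on solutions. We do not prove uniqueness here.

Two further restrictions are shared with Theorem 2 of \cite{SS}. The prior must be strongly log-concave, which we use through Lemma \ref{lem:stab} and the concavity of $\phi_n$. The response $\tT_i$ must be smooth. Unsmoothed logistic regression therefore requires a separate approximation argument, such as the one in \cite[Appendix I]{SS}.

\appendix

\section{Proofs of the main results: Proposition \ref{prop:order} and Theorem \ref{thm:main}}\label{app:main}

We pass from $\phi_n$ and $\Lambda_n$ to the corresponding measures by an elementary continuity lemma, proved in Appendix \ref{app:lemmas}.

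\begin{lemma}\label{lem:limit}
\begin{enumerate}[(a)]
\item Let $\phi_n:\R^r\to\R$ be concave with $\phi_n(0)=0$. Suppose that $\phi_n$ converges on $\mathbb Q^r$ to a continuous function $\phi:\R^r\to\R$. Then $\phi$ is concave, and $\int(1+|b|)^k|e^{\phi_n}-e^\phi|\,d\mu^{\otimes r}\to0$ for every $k\geq0$.
\item Suppose that probability measures $\rho_n$ on $\R$ satisfy $\log\int e^{t\theta}\rho_n(d\theta)\to zt+Dt^2/2$ for all $t\in\mathbb Q$, where $D\ge0$, and let $w_n\to w$. Then for continuous $\psi$ of polynomial growth,
\[
\int\psi(\theta)e^{w_n\theta-A(\theta)}\rho_n(d\theta)\to\int\psi(\theta)e^{w\theta-A(\theta)}\cN(z,D)(d\theta).
\]
\end{enumerate}
\end{lemma}

In both parts the normalizing constants converge to positive limits, so the conclusions carry over to the normalized measures. Each part involves only countably many real inputs. By Skorokhod's representation theorem in $\R^{\mathbb N}$, the lemma therefore also applies to random inputs that converge in distribution, jointly with any other real random variables. We use it in this form.

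\subsection{Proof of Proposition \ref{prop:order}}

By Proposition \ref{prop:loo}, $\Theta_n=\cO(1)$, so the sequence is tight. Work along a subsequence on which $\Theta_n$ converges in distribution to $\Theta=(q,\varrho)$. By Cauchy--Schwarz, $q$ satisfies the constraints of Section \ref{sec:fpe}, and clearly $r_3\ge0$. Let $\chi:\R^6\to\R$ be bounded and continuous.

\paragraph{The equation $\varrho=\Psi(q)$.} Leave out the first observation, and let $\mathcal F$ be the $\sigma$-field generated by $(X_i,e_i)_{i\ge2}$. The vector $\Theta_n^\circ$ is $\mathcal F$-measurable, except for the summand $i=1$ in its last three entries, which contributes $\cO(1/n)$. Given $\mathcal F$, the pair $(a_{\star,1},z_n)=(X_1^\top\beta_\star,X_1^\top\av\beta_\circ)$ is independent of $e_1$ and is centered Gaussian with covariance
\[
\frac pn\begin{pmatrix}|\beta_\star|^2/p&c_{BB_\star}^\circ\\ c_{BB_\star}^\circ&c_B^\circ\end{pmatrix}.
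\]
A Gaussian law depends continuously on its covariance, $\tT_1$ and $\tT_1'$ are continuous, and $\Theta_n-\Theta_n^\circ\to0$ in probability. Hence
\[
\big(\Theta_n,\ \tT_1(a_{\star,1}),\ \tT_1'(a_{\star,1}),\ z_n,\ D_n\big)\xrightarrow{d}\big(\Theta,\ \tT(\theta_\star),\ \tT'(\theta_\star),\ z,\ D\big),
\]
where, given $\Theta$, the variables on the right are those of Section \ref{sec:fpe}. Now apply Proposition \ref{prop:obs} and Lemma \ref{lem:limit}(b) to the law \eqref{eq:rowlaw}. We obtain $(\Theta_n,R_1)\xrightarrow{d}(\Theta,R_\infty)$, where $R_\infty$ is the triple inside the expectation in \eqref{eq:Psi}. In particular, $\E[R_\infty\mid\Theta]=\Psi(q)$.

The observations are exchangeable and $\Theta_n$ is a symmetric function of them, so
\[
\E[\chi(\Theta_n)\bar R]=\E[\chi(\Theta_n)R_1].
\]
Both $\bar R$ and $R_1$ are $\cO(1)$, hence uniformly integrable. Passing to the limit gives $\E[\chi(\Theta)\varrho]=\E[\chi(\Theta)\Psi(q)]$. Since $\chi$ is arbitrary, $\varrho=\Psi(q)$ almost surely.

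\paragraph{The equation $q=\Phi(\varrho)$.} Choose $j$ uniformly in $[p]$, independently of the data, and leave out $J=\{j\}$. The index $j$ is independent of $\Theta_n$, the variable $Z_j$ is independent of $(j,\Theta_n^\circ)$, and $\Theta_n-\Theta_n^\circ\to0$ in probability. Hence
\[
(\Theta_n,\Theta_n^\circ,\beta_{\star,j},Z_j)\xrightarrow{d}(\Theta,\Theta,B_\star,Z),
\]
with $\Theta$, $B_\star\sim\pi$ and $Z\sim\cN(0,1)$ independent. By Proposition \ref{prop:var}, the values of $\phi_n$ converge, jointly with these variables, to those of the exponent in \eqref{eq:ph}. Lemma \ref{lem:limit}(a) shows that $r_1\ge0$ and that
\[
(\Theta_n,Q_j)\xrightarrow{d}\Big(\Theta,\ \big(\av{b^2}_h,\av b_h^2,B_\star\av b_h\big)\Big).
\]
Averaging over $j$ gives $\E[\chi(\Theta_n)\bar Q]=\E[\chi(\Theta_n)Q_j]$. By uniform integrability, $\E[\chi(\Theta)q]=\E[\chi(\Theta)\Phi(\varrho)]$. Thus $q=\Phi(\varrho)$ almost surely.

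\paragraph{Positivity and conclusion.} Consider any solution of \eqref{eq:fpe}. Since $p_h$ has a density, $D=\kappa\,\E\Var_h b>0$. So $p_s$ has a positive density proportional to $e^{-U}$, with $U'(\theta)=A'(\theta)-\tT(\theta_\star)+(\theta-z)/D$. Integration by parts gives
\[
\av{A''(\theta)}_s=\Cov_s(A'(\theta),U'(\theta))=\Var_sA'(\theta)+D^{-1}\Cov_s(\theta,A'(\theta)),
\]
an identity that also appears in \cite[Lemma 3.1]{CCM}. Therefore $r_1=D^{-1}\E\Cov_s(\theta,A'(\theta))$. As $A'$ is nondecreasing, this is positive unless $A''\equiv0$, in which case it is zero.

Hypothesis \ref{hyp:unique} excludes the case $A''\equiv0$. Under it, every subsequential limit of $\Theta_n$ is thus almost surely the unique solution, and $\Theta_n$ converges to that solution in probability. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $Z_J$ from Proposition \ref{prop:var}, let $(r_1,\tau,r_3)$ come from the solution of \eqref{eq:fpe}, and set
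\[
\ell_n(b)=(\tau\beta_{\star,J}+\sqrt{r_3}\,Z_J)^\top b-\frac{r_1}2|b|^2.
\]
Completing the square shows that $\bigotimes_{j\in J}p_{h,j}\propto e^{\ell_n}\mu^{\otimes r}$. By Propositions \ref{prop:order}, \ref{prop:loo} and \ref{prop:var}, $\phi_n(b)-\ell_n(b)\to0$ in probability for every $b$.

Every subsequence has a further subsequence along which $\beta_{\star,J}$ converges. Along it, the finite-dimensional distributions of $(\phi_n,\ell_n)$ converge to those of $(\ell,\ell)$, for a random quadratic function $\ell$. Applying Lemma \ref{lem:limit}(a) to both sequences shows that the left side of \eqref{eq:tv} tends to zero in distribution, hence in probability. This proves \eqref{eq:tv}.

For bounded $\psi$, \eqref{eq:tv} with $k=0$ and bounded convergence give
\[
\E\av{\psi(\beta_J)}-\E\int\psi\ d\bigotimes_{j\in J}p_{h,j}\longrightarrow0.
\]
The second term is a fixed continuous function of $\beta_{\star,J}$, which yields the remaining assertions. \qed

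\section{Leave-one-out arguments: Proofs of Propositions \ref{prop:loo}--\ref{prop:obs}}\label{app:loo}

A \emph{system} is a triple $(M,w,a_\star)\in\R^{n\times p}\times\R^n\times\R^n$. It defines the functions of $\beta$
\[
a=M\beta+w,\qquad S_i=\tT_i(a_{\star,i})-A'(a_i),\qquad H=\sum_i\big\{\tT_i(a_{\star,i})a_i-A(a_i)\big\},
\]
the measure $\nu\propto e^H\mu^{\otimes p}$, and order parameters $\Theta$ through \eqref{eq:sites}. The posterior is the system $(X,0,X\beta_\star)$. The function $H$ is concave with gradient $M^\top S$, so $\nu$ is $\lambda$-strongly log-concave. Since $A\ge0$, $H$ has an affine upper bound, which justifies all differentiations under the integral below.

\begin{lemma}[Comparison]\label{lem:compare}
Let $(M,w,a_\star)$ and $(\hat M,\hat w,\hat a_\star)$ be two systems, and mark the quantities of the second by hats. Put $K=1+\|M\|+\|\hat M\|$ and
\[
\delta=|a_\star-\hat a_\star|+\|(M-\hat M)\beta+w-\hat w\|_{L^2(\hat\nu)}+\|(M-\hat M)^\top\hat S\|_{L^2(\hat\nu)}.
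\]
\begin{enumerate}[(a)]
\item There is a coupling $(\beta,\hat\beta)$ of $\nu$ and $\hat\nu$ under which $\beta-\hat\beta$, $a(\beta)-\hat a(\hat\beta)$ and $S(\beta)-\hat S(\hat\beta)$ have $L^2$ norms at most $CK^2\delta$.
\item If $K,\delta=\cO(1)$ and $\int(|\beta|^2+|\hat S|^2)\,d\hat\nu=\cO(n)$, then $\Theta-\hat\Theta=\cO(n^{-1/2})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:lemmas}. When variables are left out, $G\in\R^{n\times r}$ denotes the matrix formed by the columns of $X$ in $J$. Note that $|G|\le\sqrt r\,\|X\|=\cO(1)$.

\subsection{Proof of Proposition \ref{prop:loo}}

First compare $(X^\circ,0,X^\circ\beta_\star)$ with the hatted system $(0,0,X^\circ\beta_\star)$, whose measure is the prior. Its score $\hat S_i=\tT_i((X^\circ\beta_\star)_i)-A'(0)$ satisfies $|\hat S|=\cO(\sqrt n)$ by Hypothesis \ref{hyp:model}(ii). Thus $\delta=\cO(\sqrt n)$, and Lemma \ref{lem:compare}(a) gives
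\begin{equation}\label{eq:size}
\av{|\beta|^2+|S|^2}_\circ=\cO(n).
\end{equation}

Next compare $(X,0,X\beta_\star)$ with the hatted system $(X^\circ,0,X^\circ\beta_\star)$. With $\Delta=X-X^\circ$,
\[
\delta=|\Delta\beta_\star|+\av{|\Delta\beta|^2}_\circ^{1/2}+\av{|\Delta^\top S|^2}_\circ^{1/2}.
\]
We claim that $\delta=\cO(1)$. Let $g\sim\cN(0,I/n)$ be independent of $(X^\circ,e)$, and let $U$ be one of $\beta_\star$, $\beta$ and $S$. By Minkowski's inequality, the $L^k$ norm of $\av{(g^\top U)^2}_\circ$ given $(X^\circ,e)$ is at most $C_k\av{|U|^2}_\circ/n$. So \eqref{eq:size} implies
\begin{equation}\label{eq:proj}
\av{(g^\top U)^2}_\circ=\cO(1).
\end{equation}
The claim now follows in each of the two cases.
\begin{itemize}
\item If variables are left out, then $\Delta\beta_\star=G\beta_{\star,J}$ and $\Delta\beta=G\beta_J$, and $\beta_J\sim\mu^{\otimes r}$ under $\av\cdot_\circ$. The term $|\Delta^\top S|=|G^\top S|$ is controlled by \eqref{eq:proj}, applied to each column of $G$.
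\item If the first observation is left out, then $|\Delta\beta_\star|=|X_1^\top\beta_\star|$ and $|\Delta\beta|=|X_1^\top\beta|$ are controlled by \eqref{eq:proj}. Also $|\Delta^\top S|=|X_1|\,|\tT_1(0)-A'(0)|=\cO(1)$.
\end{itemize}
Lemma \ref{lem:compare}(b) gives $\Theta_n-\Theta_n^\circ=\cO(n^{-1/2})$.

Finally, $\beta_j\sim\mu$ when variable $j$ is left out, and $a_1=0$ when the first observation is left out. Lemma \ref{lem:compare}(a) therefore gives $\av{\beta_j^2}=\cO(1)$ and $\av{a_1^2}=\cO(1)$ under the full posterior. Since $\tT_1(a_{\star,1})=\cO(1)$, we conclude that $Q_j,R_1=\cO(1)$. The other $R_i$ have the same law as $R_1$. \qed

\subsection{Proof of Proposition \ref{prop:var}}

Let $s^\circ=\av S_\circ$, so that $r_3^\circ=|s^\circ|^2/n$. Put $u=s^\circ/|s^\circ|$, or a fixed unit vector if $s^\circ=0$, and define $Z_J=\sqrt n\,G^\top u$. Given $(X^\circ,e)$, this vector is standard Gaussian, and
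\begin{equation}\label{eq:Z}
G^\top s^\circ=\sqrt{r_3^\circ}\,Z_J.
\end{equation}

Fix $b$. For $t\in[0,1]$, let $\av\cdot_t$ refer to the system
\[
\big(X^\circ,\ tGb,\ X^\circ\beta_\star+G\beta_{\star,J}\big).
\]
Its function $H$ equals $\cL(tb,\beta_{J^c})$. Hence
\begin{equation}\label{eq:deriv}
\frac d{dt}\phi_n(tb)=(Gb)^\top\av S_t .
\end{equation}
Condition on $(X^\circ,e)$ and consider the vector field $F(G)=(\av S_t-s^\circ)\,b^\top$ on $\R^{n\times r}$. At $G=0$ the system is the leave-one-out system, so $F(0)=0$. The systems corresponding to two matrices $G$ and $\hat G$ have the same $M$, so
\begin{equation}\label{eq:deltaG}
\delta\le(|b|+|\beta_{\star,J}|)\,|G-\hat G|.
\end{equation}
By Lemma \ref{lem:compare}(a), $F$ is Lipschitz with constant $C(1+\|X^\circ\|)^2=\cO(1)$. Lemma \ref{lem:stein} with $N=nr$ now gives
\begin{equation}\label{eq:steinvar}
\E\Big|(Gb)^\top(\av S_t-s^\circ)-\frac1n\dv F(G)\Big|\le\frac C{\sqrt n}.
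\end{equation}

To compute the divergence, note that for $i\in[n]$ and $j\in J$,
\[
\partial_{G_{ij}}S_i=\beta_{\star,j}\tT_i'(a_{\star,i})-tb_jA''(a_i),\qquad
\partial_{G_{ij}}H=\beta_{\star,j}\tT_i'(a_{\star,i})\,a_i+tb_jS_i.
\]
Since $\partial\av{S_i}_t=\av{\partial S_i}_t+\Cov_t(S_i,\partial H)$, and $S_i+A'(a_i)$ does not depend on $\beta$,
\[
\partial_{G_{ij}}\av{S_i}_t=\beta_{\star,j}\,\tT_i'(a_{\star,i})\big[1-\Cov_t(a_i,A'(a_i))\big]-tb_j\big[\av{A''(a_i)}_t-\Var_tA'(a_i)\big].
\]
The coefficients of $-tb_j$ and $\beta_{\star,j}$ are the first two entries of $R_i$ for this system. By Lemma \ref{lem:compare}(b), using \eqref{eq:size} and \eqref{eq:deltaG} with $\hat G=0$, their averages over $i$ are $r_1^\circ$ and $\tau^\circ$ up to $\cO(n^{-1/2})$. Multiplying by $b_j/n$ and summing over $i$ and $j$, we get
\[
\frac1n\dv F(G)=\tau^\circ\beta_{\star,J}^\top b-t\,r_1^\circ|b|^2+\cO(n^{-1/2}).
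\]
Insert this and \eqref{eq:Z} into \eqref{eq:steinvar}, and integrate \eqref{eq:deriv} over $t\in[0,1]$. \qed

\subsection{Proof of Proposition \ref{prop:obs}}

Condition on $(X^\circ,e)$ and write $g=X_1$. For $|u|\le|t|$, let $\av\cdot_u$ refer to the leave-one-out posterior tilted by $e^{ug^\top\beta}$. This measure is $\lambda$-strongly log-concave, and $\Lambda_n'(u)=g^\top\av\beta_u$. By Lemma \ref{lem:stab}, changing $g$ to $\hat g$ moves it by at most $|u|\,|g-\hat g|/\lambda$ in $W_2$. Thus $F(g)=\av\beta_u-\av\beta_\circ$ is $|t|/\lambda$-Lipschitz, with $F(0)=0$ and $\dv F(g)=u\tr\Cov_u(\beta)$. Lemma \ref{lem:stein} with $N=p$ gives
\[
\E\Big|\Lambda_n'(u)-z_n-\frac un\tr\Cov_u(\beta)\Big|\le\frac C{\sqrt n}.
\]
The quantity $(\tr\Cov)^{1/2}$ is $1$-Lipschitz with respect to $W_2$. For the measures at hand it is at most $\sqrt{p/\lambda}$, by Lemma \ref{lem:stab}. Comparing with $\hat g=0$, and using $|g|=\cO(1)$, we find
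\[
\frac1n\tr\Cov_u(\beta)=\frac1n\tr\Cov_\circ(\beta)+\cO(n^{-1/2})=D_n+\cO(n^{-1/2}).
\]
Integrating over $u$ from $0$ to $t$ finishes the proof. \qed

\section{Proofs of the intermediate results}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:stab}}

A $\lambda$-strongly log-concave measure satisfies the transport and logarithmic Sobolev inequalities \cite[Section 3]{BL}:
\[
W_2(\nu,\hat\nu)^2\le\frac2\lambda\,\mathrm{KL}(\hat\nu\,\|\,\nu),\qquad
\mathrm{KL}(\hat\nu\,\|\,\nu)\le\frac1{2\lambda}\int|\nabla\psi|^2\,d\hat\nu .
\]
Together they give the first claim. For $\psi(x)=\epsilon u^\top x$, that claim shows that the mean moves by at most $|\epsilon|\,|u|/\lambda$. Differentiating at $\epsilon=0$ gives $|\Cov_\nu u|\le|u|/\lambda$. \qed

\subsection{Proof of Lemma \ref{lem:stein}}

For $\xi\sim\cN(0,I_N)$ and a Lipschitz vector field $Y$, two Gaussian integrations by parts give Stein's second-order identity (\cite{stein,BZ21}; see also \cite[Proposition 2.1]{BZ23}):
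\[
\E\big(\xi^\top Y(\xi)-\dv Y(\xi)\big)^2=\E|Y(\xi)|^2+\E\tr\big[(\nabla Y(\xi))^2\big].
\]
Take $Y(\xi)=n^{-1/2}F(n^{-1/2}\xi)$. This field is $(L/n)$-Lipschitz and vanishes at $0$, so each term on the right is at most $L^2N/n^2$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}

(a) Finite concave functions that converge to finite limits on a dense set converge locally uniformly to a concave function \cite[Theorem 10.8]{rock}. By continuity, this function is $\phi$. In particular, $\phi_n\le C$ on the unit ball. For $|b|\ge1$, concavity and $\phi_n(0)=0$ give $\phi_n(b)\le|b|\,\phi_n(b/|b|)\le C|b|$. Dominated convergence applies.

(b) Each exponential moment of $\rho_n$ is bounded in $n$. Hence $(\rho_n)$ is tight, and functions of exponential growth are uniformly integrable. Every weak limit has the Laplace transform of $\cN(z,D)$ on $\mathbb Q$, so it equals $\cN(z,D)$. The integrands converge locally uniformly and, because $A\ge0$, they are bounded by $Ce^{C|\theta|}$. The claim follows. \qed

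\subsection{Proof of Lemma \ref{lem:compare}}

(a) When both systems are evaluated at the same point $\beta$, we have
\[
|S-\hat S|\le d\,|a_\star-\hat a_\star|+d\,|(M-\hat M)\beta+w-\hat w|,\qquad
\nabla(H-\hat H)=M^\top(S-\hat S)+(M-\hat M)^\top\hat S.
\]
Lemma \ref{lem:stab} gives $W_2(\nu,\hat\nu)\le CK\delta$. Under an optimal coupling, the remaining two bounds follow from
\[
a(\beta)-\hat a(\hat\beta)=M(\beta-\hat\beta)+(M-\hat M)\hat\beta+w-\hat w
\]
and $|S(\beta)-\hat S(\hat\beta)|\le d\,|a_\star-\hat a_\star|+d\,|a(\beta)-\hat a(\hat\beta)|$.

(b) In this coupling, put $\eta_j=\|\beta_j-\hat\beta_j\|_{L^2}$ and $\epsilon_i=|a_{\star,i}-\hat a_{\star,i}|+\|a_i-\hat a_i\|_{L^2}$. By (a), $\sum_j\eta_j^2+\sum_i\epsilon_i^2=\cO(1)$. By Lemma \ref{lem:stab}, $a_i$ and $\hat a_i$ have standard deviation at most $K/\sqrt\lambda$. The functions $\tT_i,\tT_i',A',A''$ are $d$-Lipschitz, $|\tT_i'|\le d$, and for square-integrable variables
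\[
|\Cov(U,V)-\Cov(\hat U,\hat V)|\le\sd(U-\hat U)\sd(V)+\sd(\hat U)\sd(V-\hat V).
\]
Applying these facts to each entry of \eqref{eq:sites}, we obtain
\[
|Q_j-\hat Q_j|\le C\big(1+\|\hat\beta_j\|_{L^2}+\eta_j\big)\eta_j,\qquad
|R_i-\hat R_i|\le C\big(K^2+\|\hat S_i\|_{L^2}+\epsilon_i\big)\epsilon_i .
\]
By Cauchy--Schwarz, the sum over $j$ and the sum over $i$ are both $\cO(\sqrt n)$. Dividing by $p$ and by $n$ proves the claim. \qed

\end{document}
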